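\documentclass[10pt]{amsart}
\usepackage[all]{xy}
\usepackage{amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}

\title[The differential extension of odd K-theory]{A short proof of the elementary differential extension of odd K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tradler, Wilson and Zeinalian proved that smooth maps into the stable unitary group, taken up to Chern-Simons equivalence, form a differential extension of odd K-theory. We give a short proof. The main step is to realize every even differential form as a Chern-Simons form, and we do this by one explicit formula, in all degrees at once. The formula comes from averaging the Bott loop of a projection over roots of unity. The group axioms follow from a symmetry of a single path.
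\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A class in differential K-theory records both a class in K-theory and a differential form representing its Chern character \cite{HS}, \cite{BS}. Many models achieve this by making an auxiliary form part of each cocycle. Simons and Sullivan \cite{SS} showed that in even degree the auxiliary form can be left out, and Tradler, Wilson and Zeinalian \cite{TWZ1} did the same in odd degree. Their cocycles are smooth maps from a compact manifold $M$ to the stable unitary group, and two maps are identified if some path between them has exact Chern-Simons form. Their main result, \cite[Theorem 5.7]{TWZ1}, says that this gives a differential extension of odd K-theory. We reprove it here in full (Definition \ref{defn:diffext} and Theorem \ref{thm:diffext}).

The difficulty is to show that every even form is a Chern-Simons form, at least modulo exact forms. In \cite{TWZ1} this takes two separate arguments. Exact odd forms are realized as Chern forms by induction on degree, using Clifford algebra maps on spheres and Moser's theorem. Closed even forms are then realized using universal connections, the Chern character isomorphism, and the inverse function theorem.

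The counterpart for connections, known as the Venice lemma, is also proved by induction on degree, both in \cite[Proposition 2.6]{SS} and in the shorter treatment of Pingali and Takhtajan \cite[\S 2.2]{PT}, who first realize exact forms and then pass to $M\times S^1$. (That lemma is also the subject of the note \cite{P2}, which we have not been able to consult.) In odd degree, Hekmati, Murray, Schlegel and Vozzo \cite{HMSV} carry the methods of \cite{SS} over to loop group bundles and identify the resulting model with that of \cite{TWZ1}. The sequel \cite{TWZ2} takes the odd extension from \cite{TWZ1}, and shows that forms can be realized with no exact error; see \cite[Theorem 3.17]{TWZ2} and \cite[Lemma 4.2]{P1}. Schlarmann \cite{Sch} gives a version with Banach manifolds as classifying spaces.

Our proof has no induction on degree and does not treat exact and closed forms separately. It rests on the following identity, for a smooth function $f$, a smooth family of projections $P$, and an odd integer $N=2m+1>\dim M$:
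\begin{equation}\label{eq:key}
CS\Big(\bigoplus_{k=-m}^{m} e^{2\pi i t\,(f+k)P/N}\Big)=f\cdot Ch(P).
\end{equation}
Sums of forms $f\cdot Ch(P)$ make up a ring, because projections can be tensored. This ring contains every function and every $dx\wedge dy$, so it contains every even form (Lemma \ref{lem:span}). Hence every even form equals $CS(e^{2\pi i tH})$ for an explicit hermitian matrix valued function $H$ (Theorem \ref{thm:onto}). We also replace the trace computations behind the group law in \cite[Lemma 3.7]{TWZ1} by a symmetry argument (Lemma \ref{lem:CSzero}).

Apart from basic Chern-Weil theory and smooth approximation, the only result we quote is Bott periodicity. It is quoted in \cite{TWZ1} as well, and here it serves only to identify the Chern-Simons forms of loops (Proposition \ref{prop:loops}). It plays no part in the realization theorem.

Several ingredients are borrowed. The computation in Lemma \ref{lem:exp} is, for constant $u$, the one made in the proofs of Theorem 3.5 and Lemma 5.5 of \cite{TWZ1}. The reduction to forms $f\,dx_1\cdots dx_k$ is used in \cite{SS}, \cite{PT} and \cite{TWZ1}, and the path in Lemma \ref{lem:CSzero} is a variant of the rotation in Whitehead's lemma. What we believe to be new is the identity \eqref{eq:key}, its combination with Lemma \ref{lem:span}, and the shorter derivation of the group law.

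\section{The even and odd Chern forms}

Throughout, $M$ is a compact smooth manifold, possibly with corners, and $\Om^*(M)$ is its algebra of real differential forms. Maps are smooth. By smooth approximation, vector bundles and homotopy classes are the same whether defined smoothly or continuously. A map from $M$ to the stable unitary group $U$ is a map $g:M\to U(r)$ for some $r$, where $g$ is identified with the block sum $g\oplus 1$. The set of these is $Map(M,U)$, and $K^{-1}(M)$ is the group of their homotopy classes under block sum.

\begin{defn}
The \emph{odd Chern form} of $g:M\to U(r)$ is
\begin{equation}\label{eq:Chg}
Ch(g)=\sum_{n\geq 0}\frac{(-1)^n}{(2\pi i)^{n+1}}\frac{n!}{(2n+1)!}\,\Tr\,(g^{-1}dg)^{2n+1}.
\end{equation}
\end{defn}

This form is real because $g^{-1}dg$ is skew-hermitian, and closed because $d(g^{-1}dg)=-(g^{-1}dg)^2$ and positive even powers of a matrix of $1$-forms have trace zero. It commutes with pullback. For a constant unitary matrix $C$ we have
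\begin{equation}\label{eq:rules}
\begin{gathered}
Ch(g\oplus h)=Ch(g)+Ch(h),\\
Ch(CgC^{-1})=Ch(g),\qquad Ch(g^{-1})=-Ch(g),
\end{gathered}
\end{equation}
the last because $g\,d(g^{-1})=-g(g^{-1}dg)g^{-1}$. In particular $Ch$ is defined on $Map(M,U)$.

By a \emph{projection} on $M$ we mean a matrix valued function $P$ with $P=P^2=P^*$. The bundle $Im(P)$ has the connection $P\circ d$, with curvature $P(dP)^2$. Its Chern character form is
\begin{equation}\label{eq:ChP}
Ch(P)=\sum_{n\geq 0}Ch_n(P),\qquad Ch_n(P)=\frac{1}{(2\pi i)^n\,n!}\,\Tr\big(P(dP)^{2n}\big).
\end{equation}
Every vector bundle is isomorphic to some $Im(P)$, and $[Im(P)]\mapsto Ch(P)$ defines the Chern character $[Ch]:K^0(M)\to\Om^{\even}(M)/Im(d)$.

\begin{lem}\label{lem:span}
Every even form on $M$ is a finite sum $\sum_\ell f_\ell\, Ch(P_\ell)$, where the $f_\ell$ are real functions and the $P_\ell$ are projections.
\end{lem}

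\begin{proof}
The connection on $Im(P\otimes Q)$ is the tensor product of those on $Im(P)$ and $Im(Q)$, so $Ch(P\otimes Q)=Ch(P)\wedge Ch(Q)$. The constant $1\times 1$ projection $1$ has Chern form $1$. So the sums in question form a $C^\infty(M)$-subalgebra $A$ of $\Om^{\even}(M)$ containing $1$.

Given any two functions $x,y:M\to\R$, put $\rho=1+x^2+y^2$, and let $P$ be the projection onto the unit vector $v=(1,x+iy)/\sqrt\rho$. In the frame $v$, the connection form is $v^*dv=i(x\,dy-y\,dx)/\rho$. The curvature is its differential $2i\,dx\wedge dy/\rho^2$, which has square zero. Therefore
\[
dx\wedge dy=\pi\rho^2\big(Ch(P)-1\big)\in A.
\]
By a partition of unity, every even form is a finite sum of forms $f\,dx_1\wedge\dots\wedge dx_{2n}$ with $f,x_1,\dots,x_{2n}\in C^\infty(M)$. Thus $A=\Om^{\even}(M)$.
\end{proof}

\section{The Chern-Simons form}

A \emph{path} is a map $g_t:M\times[0,1]\to U(r)$ for some $r$. It is a \emph{based loop} if $g_0=g_1=1$.

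\begin{defn}
Write the odd Chern form of a path, which is a form on $M\times[0,1]$, as $dt\wedge\alpha_t+\beta_t$ with $\alpha_t,\beta_t\in\Om^*(M)$. The \emph{Chern-Simons form} of the path is
\[
CS(g_t)=\int_0^1\alpha_t\,dt\ \in\ \Om^{\even}(M).
\]
\end{defn}

Since the Chern form is closed, $d\alpha_t=\partial_t\beta_t$, and so
\begin{equation}\label{eq:dCS}
d\,CS(g_t)=Ch(g_1)-Ch(g_0).
\end{equation}
The form $CS$ commutes with pullback and inherits the three rules \eqref{eq:rules}. It is unchanged by reparametrization, changes sign when the path is reversed, and is additive under concatenation. To concatenate smoothly, we first reparametrize the paths to be stationary near their ends.

The following lemma is the only place where we evaluate a Chern-Simons integral.

\begin{lem}\label{lem:exp}
There are functions of the form
\[
F_n(s)=s+\sum_{j=1}^{n}c_{n,j}\sin(2\pi js),\qquad c_{n,j}\in\R,
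\]
such that, for every projection $P$ and every function $u:M\to\R$,
\[
CS(e^{2\pi i t\,uP})=\sum_{n\geq 0}F_n(u)\,Ch_n(P).
\]
In particular, $CS(e^{2\pi i tP})=Ch(P)$.
\end{lem}

\begin{proof}
On $M\times\R$ consider $G=e^{2\pi i sP}=zP+P^\perp$, where $z=e^{2\pi i s}$ and $P^\perp=1-P$. Then
\[
G^{-1}dG=2\pi i\,P\,ds+\theta,\qquad \theta=(z-1)\,G^{-1}dP.
\]
Differentiating $P^2=P$ gives $dP\,P=P^\perp dP$ and $dP\,P^\perp=P\,dP$. Thus $dP$ is off-diagonal for the splitting $Im(P)\oplus Im(P^\perp)$. So is every odd power of $\theta$, which therefore has trace zero. The same relations give $G^{-1}\,dP\,G^{-1}=z^{-1}dP$, whence
\[
\theta^2=(z-1)^2z^{-1}(dP)^2=-(2-z-z^{-1})(dP)^2.
\]
By cyclicity of the trace,
\[
\Tr\,(G^{-1}dG)^{2n+1}=(2n+1)\,2\pi i\,ds\wedge\Tr(P\theta^{2n}).
\]
Substituting into \eqref{eq:Chg} and comparing with \eqref{eq:ChP}, we get
\[
Ch(G)=\sum_{n\geq0}w_n(s)\,ds\wedge Ch_n(P),\qquad w_n(s)=\binom{2n}{n}^{-1}(2-z-z^{-1})^n.
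\]
The Laurent polynomial $(2-z-z^{-1})^n=(-z)^{-n}(1-z)^{2n}$ is symmetric under $z\mapsto z^{-1}$ and has constant term $\binom{2n}{n}$. So $w_n(s)-1$ is a real linear combination of the $\cos(2\pi js)$ with $1\leq j\leq n$, and $F_n(s)=\int_0^s w_n$ has the stated form.

Finally, pull $Ch(G)$ back to $M\times[0,1]$ by setting $s=tu$. The coefficient of $dt$ is $\sum_n\partial_t\big(F_n(tu)\big)\,Ch_n(P)$, and integrating over $t$ gives the formula. The last claim holds because $F_n(1)=1$.
\end{proof}

The sine terms make the various degrees depend on $u$ in different ways. They cancel when $u$ runs over equally spaced translates, and this gives the realization theorem.

\begin{thm}\label{thm:onto}
For every $X\in\Om^{\even}(M)$ there is a hermitian matrix valued function $H$ on $M$ such that $CS(e^{2\pi i tH})=X$.
\end{thm}

\begin{proof}
Fix an odd integer $N=2m+1>\dim M$. Given $f:M\to\R$, put $u_k=(f+k)/N$ for $-m\leq k\leq m$. Then $\sum_k u_k=f$, while for $0<j<N$
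\[
\sum_{k=-m}^m e^{2\pi i ju_k}=e^{2\pi i jf/N}\sum_{k=-m}^m e^{2\pi i jk/N}=0.
\]
Taking imaginary parts shows that $\sum_kF_n(u_k)=f$ for all $n<N$. For $n\geq N$ we have $Ch_n(P)=0$ by degree. So Lemma \ref{lem:exp} gives
\[
\sum_{k=-m}^m CS(e^{2\pi i t\,u_kP})=f\cdot Ch(P)
\]
for every projection $P$, which is \eqref{eq:key}. Now write $X=\sum_\ell f_\ell\,Ch(P_\ell)$ by Lemma \ref{lem:span}, and take
\[
H=\bigoplus_\ell\ \bigoplus_{k=-m}^m\frac{f_\ell+k}{N}\,P_\ell.\qedhere
\]
\end{proof}

We turn to loops. Let $[M,\Om U]$ be the group, under block sum, of based loops $M\times[0,1]\to U$ up to homotopy through based loops. The Bott periodicity theorem says that
\begin{equation}\label{eq:Bott}
K^0(M)\longrightarrow[M,\Om U],\qquad [Im(P)]\longmapsto[e^{2\pi i tP}],
\end{equation}
is an isomorphism of groups; see \cite[Theorem 9.2.1]{Bl}, applied to the algebra $C(M)$.

\begin{prop}\label{prop:loops}
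A class in $\Om^{\even}(M)/Im(d)$ contains the Chern-Simons form of a based loop if and only if it lies in the image of $[Ch]:K^0(M)\to\Om^{\even}(M)/Im(d)$.
\end{prop}

\begin{proof}
A homotopy of based loops is itself a based loop over the manifold $M\times[0,1]$. Its Chern-Simons form is closed by \eqref{eq:dCS}, so the restrictions of this form to the two ends differ by an exact form. Hence $CS$ induces a homomorphism $[M,\Om U]\to\Om^{\even}(M)/Im(d)$. By Lemma \ref{lem:exp}, its composite with \eqref{eq:Bott} is $[Ch]$. Since \eqref{eq:Bott} is onto, the two images agree.
\end{proof}

The next lemma will supply the group axioms. For $g,h:M\to U(r)$, write $g\approx h$ if some path from $g$ to $h$ in $U(r)$ has Chern-Simons form zero. This is an equivalence relation, and it is preserved by block sums and by conjugation with constant unitary matrices.

\begin{lem}\label{lem:CSzero}
For $g:M\to U(r)$ and a constant $C\in U(r)$,
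\[
g\oplus g^{-1}\approx 1_{2r}\qquad\text{and}\qquad g\oplus 1_{2r}\approx CgC^{-1}\oplus 1_{2r}.
\]
\end{lem}

\begin{proof}
For $0\leq t\leq\pi/2$ let
\[
k_t=\begin{bmatrix} g\cos t&\sin t\\ -\sin t& g^{-1}\cos t\end{bmatrix},
\qquad
S=\begin{bmatrix}0&1\\1&0\end{bmatrix},
\]
with blocks of size $r$. Then $k_tk_t^*=1$ and $k_t^*=Sk_tS^{-1}$. So $k_t$ is a unitary path with
\[
-CS(k_t)=CS(k_t^{-1})=CS(Sk_tS^{-1})=CS(k_t),
\]
that is, $CS(k_t)=0$. As $k_{\pi/2}$ does not depend on $g$, we conclude that $g\oplus g^{-1}\approx k_{\pi/2}\approx 1_r\oplus 1_r$.

Let $h=CgC^{-1}$. Conjugating $g^{-1}\oplus g\approx 1_{2r}$ by $1_r\oplus C$ gives $g^{-1}\oplus h\approx 1_{2r}$, so
\[
g\oplus 1_{2r}\ \approx\ g\oplus g^{-1}\oplus h\ \approx\ 1_{2r}\oplus h\ \approx\ h\oplus h^{-1}\oplus h\ \approx\ h\oplus 1_{2r}.\qedhere
\]
\end{proof}

\section{Differential extensions}

We use the axioms of Bunke and Schick \cite{BS}, in the odd degree case of \cite[Definition 4.1]{TWZ1}. By \eqref{eq:dCS}, the de Rham class of $Ch(g)$ depends only on the homotopy class of $g$. This defines the odd Chern character $[Ch]:K^{-1}(M)\to H^{\odd}(M;\R)$. We write $\Om^{\odd}_{cl}(M)$ for the closed odd forms.

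\begin{defn}\label{defn:diffext}
A \emph{differential extension of odd K-theory} consists of a contravariant functor $\hat K^{-1}$ from compact manifolds to abelian groups and natural homomorphisms
\begin{gather*}
R:\hat K^{-1}(M)\to\Om^{\odd}_{cl}(M),\qquad I:\hat K^{-1}(M)\to K^{-1}(M),\\
a:\Om^{\even}(M)/Im(d)\to\hat K^{-1}(M),
\end{gather*}
subject to three conditions.
\begin{enumerate}
\item For every $\xi\in\hat K^{-1}(M)$, the de Rham class of $R(\xi)$ is $[Ch](I(\xi))$.
\item $R\circ a=d$.
\item There is an exact sequence
\[
\xymatrix@C=1.6pc{
K^0(M)\ar[r]^-{[Ch]}&\Om^{\even}(M)/Im(d)\ar[r]^-{a}&\hat K^{-1}(M)\ar[r]^-{I}&K^{-1}(M)\ar[r]&0.
}
\]
\end{enumerate}
\end{defn}

\section{The odd differential extension}

\begin{defn}[{\cite[Definition 5.1]{TWZ1}}]
Two maps $g_0,g_1\in Map(M,U)$ are \emph{Chern-Simons equivalent} if they are joined by a path $g_t$ with $CS(g_t)$ exact. The class of $g$ is written $[g]$, and $\hat K^{-1}(M)$ is the set of classes.
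\end{defn}

Constant paths, reversal and concatenation show that this is an equivalence relation. It is preserved by pullback, so $\hat K^{-1}$ is a contravariant functor.

\begin{prop}\label{prop:group}
The rule $[g]+[h]=[g\oplus h]$ makes $\hat K^{-1}(M)$ an abelian group, naturally in $M$, with $0=[1]$ and $-[g]=[g^{-1}]$.
\end{prop}

\begin{proof}
By the second part of Lemma \ref{lem:CSzero}, applied to permutation matrices, the class of a block sum does not depend on the order of the blocks. Thus $[g\oplus h]=[h\oplus g]$. Likewise $[g\oplus 1\oplus h]=[g\oplus h\oplus 1]=[g\oplus h]$, so the sum does not depend on the sizes of the matrices chosen to represent $g$ and $h$. It respects equivalence because $CS(g_t\oplus h_t)=CS(g_t)+CS(h_t)$. Block sum is associative and commutes with pullback, $[1]$ is an identity, and the first part of Lemma \ref{lem:CSzero} gives inverses.
\end{proof}

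Let $R([g])=Ch(g)$, and let $I([g])$ be the homotopy class of $g$. By \eqref{eq:dCS} and \eqref{eq:rules}, these are well defined natural homomorphisms. For $X\in\Om^{\even}(M)/Im(d)$, put
\begin{equation}\label{eq:a}
a(X)=[g_1],\quad\text{where $g_t$ is any path with $g_0=1$ and $CS(g_t)\equiv X$.}
\end{equation}
Here $\equiv$ denotes equality modulo exact forms. Such a path exists by Theorem \ref{thm:onto}. If $h_t$ is another, then $g_t$ reversed, followed by $h_t$, joins $g_1$ to $h_1$ and has the exact Chern-Simons form $CS(h_t)-CS(g_t)$. So $a$ is well defined. Taking block sums and pullbacks of paths shows that it is a natural homomorphism. Explicitly, $a(X)=[e^{2\pi iH}]$ with $H$ as in Theorem \ref{thm:onto}.

\begin{thm}[{\cite[Theorem 5.7]{TWZ1}}]\label{thm:diffext}
The data $(\hat K^{-1},R,I,a)$ form a differential extension of odd K-theory on the category of compact manifolds with corners.
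\end{thm}

\begin{proof}
Condition (1) is the definition of the odd Chern character. For (2), take $g_t$ as in \eqref{eq:a}. Then $R(a(X))=Ch(g_1)=d\,CS(g_t)=dX$ by \eqref{eq:dCS}.

It remains to check exactness. The map $I$ is onto by construction. We have $I([g])=0$ if and only if $g$ is the end of a path starting at $1$, and by \eqref{eq:a} the classes of such ends make up the image of $a$.

Finally, suppose $a(X)=0$. Then a path as in \eqref{eq:a} can be continued back to $1$ by a path with exact Chern-Simons form, so $X$ is represented by the Chern-Simons form of a based loop. Conversely, if $X$ is so represented, using that loop in \eqref{eq:a} gives $a(X)=[1]=0$. By Proposition \ref{prop:loops}, $Ker(a)=Im([Ch])$.
\end{proof}

Although they were not needed above, the realization statements of \cite[Corollary 2.7 and Theorem 3.5]{TWZ1} also follow from Theorem \ref{thm:onto}.

\begin{cor}
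Every exact odd form equals $Ch(g)$ for some null-homotopic $g\in Map(M,U)$. An even form equals the Chern-Simons form of a based loop if and only if its class modulo exact forms lies in $[Ch](K^0(M))$. In particular, the Chern character form of every unitary connection is the Chern-Simons form of a based loop.
\end{cor}

\begin{proof}
If $X=CS(e^{2\pi i tH})$, then $dX=Ch(e^{2\pi iH})$ by \eqref{eq:dCS}. This proves the first claim.

For the rest, by Proposition \ref{prop:loops} and additivity it suffices to realize each exact even form $d\eta$ by a based loop. Apply Theorem \ref{thm:onto} to the form $\eta\wedge ds$ on $M\times[0,1]$, where $s$ is the coordinate on the interval. This gives a family $g^s_t$ with $g^s_0=1$. The paths $t\mapsto g^0_t$ and $t\mapsto g^1_t$ have Chern-Simons form zero, since $\eta\wedge ds$ restricts to zero on each slice. By \eqref{eq:dCS}, the map $g^s_1$ on $M\times[0,1]$ has Chern form $d(\eta\wedge ds)=ds\wedge d\eta$, so the path $s\mapsto g^s_1$ has Chern-Simons form $d\eta$. Following $g^0_t$, then $g^s_1$, then $g^1_t$ backwards gives the required loop.
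\end{proof}

\end{document}
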